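# A short proof of the blow-up criteria for stochastic evolution equations in critical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quasilinear, semilinear and Serrin-type blow-up criteria of Agresti and Veraar. It uses a pointwise inequality, Fatou's lemma, one contraction started at a deterministic time, and one unweighted interpolation inequality. It needs fewer hypotheses than the original proof. It also extends the quasilinear limit criterion to critical spaces and enlarges the range of the Serrin criterion.

## 1. Introduction

Consider, on $[s,T]$, the equation
$$du+A(u)u\,dt=(F(u)+f)\,dt+(B(u)u+G(u)+g)\,dW,\qquad u(s)=u_s. \tag{1}$$
Agresti and Veraar constructed its maximal solution in [1]. The main results of [2], Theorems 4.9–4.11 there, are seven blow-up criteria for this solution. We reprove all seven.

**Previous work.** The deterministic model for these results is due to Prüss, Simonett and Wilke [10]. Hornung [8] proved an earlier stochastic criterion under more restrictive assumptions.

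The survey [3, §5] revisits semilinear equations whose coefficients do not depend on $(t,\omega)$. For these it adds that the solution has no limit in the trace space at blow-up, even in the critical case. Further semilinear extensions are stated in [4]. The papers [6] and [11] prove criteria in related settings by restarting the equation at a stopping time. The only proof I know of the full set of criteria is that of [2].

**What is simpler.** The present proof dispenses with the following parts of [2]:

- maximal regularity and local existence at random initial times (§§3.2, 5.1);
- the method of continuity and the perturbation theory (§3.3);
- predictability of the lifetime and its approximation by finitely valued stopping times;
- the auxiliary spaces $\mathfrak X,\mathfrak X^\star$ and their embeddings;
- the weighted three-case interpolation lemma and the identification of zero-trace spaces (§5.4).

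Its separate probabilistic arguments for the various criteria are replaced by Lemma 4 and one continuation argument. The proof uses only definitions from [2]. From [1] it uses only the existence of the maximal solution that the theorem is about.

**What is stronger.** Compared with [2], there are three gains.

1. The quasilinear limit criterion holds in critical spaces without any extra integrability condition.
2. Maximal regularity is needed only for coefficients frozen at deterministic points, with no uniformity of constants. The additional unweighted hypotheses of [2] (Assumption 4.7, and Assumption 4.5 for $\ell=0$) are not needed.
3. The restriction $\rho<1+\kappa$ in the Serrin criterion is relaxed to $\rho<p/2$. The criterion fails for $\rho>p/2$.

**Borrowed ideas.** Freezing coefficients, and absorbing lower-order terms by interpolation and Young's inequality, are classical. Truncation by a running norm is used in [8, 1]. Removing a weight by extending the forcing by zero appears in [2, §3.2]. Interpolating against the Serrin norm follows [10, 2].

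## 2. Setting and statement

Let $X_1\hookrightarrow X_0$ be densely embedded UMD spaces of type 2. Assume either that $p>2$ and $0\le\kappa<p/2-1$, or that $p=2$, $\kappa=0$ and both spaces are Hilbert. Let $W$ be a cylindrical Brownian motion on a Hilbert space $U$. As usual, the filtration contains the null sets. "Progressive" means strongly progressively measurable. Put
$$\alpha=\frac{1+\kappa}{p},\qquad X_\psi=[X_0,X_1]_\psi,\qquad V=(X_0,X_1)_{1-\alpha,p},\qquad Y=X_0\times\gamma(U,X_{1/2}).$$
We write $\|\cdot\|_\psi$ for the norm of $X_\psi$. A subscript $\kappa$ on a function space over $(t_0,t_1)$ indicates the weight $(t-t_0)^\kappa$.

For $Y$-valued $h=(h^0,h^1)$, write $h\,dZ=h^0dt+h^1dW$. With $L=(-A,B)$, $N=(F,G)$ and $h_0=(f,g)$, equation (1) becomes
$$du=(L(u)u+N(u)+h_0)\,dZ.$$
The coefficients may depend on $(t,\omega)$. We suppress these variables, and all bounds on the coefficients are uniform in them.

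**Hypothesis (H).** For $z\in V$ and $x\in X_1$, the processes $L(z)x$, $N(x)$ and $h_0$ are progressive. Also $N(0)$ is bounded, and $h_0\in L^p_\kappa(s,T;Y)$ a.s. The map $L:V\to\mathscr L(X_1,Y)$ is bounded and Lipschitz on bounded sets. For $x,y\in X_1$ of $V$-norm at most $M$,
$$\|N(x)-N(y)\|_Y\le C_M\sum_j\big(1+\|x\|_{\varphi_j}^{\rho_j}+\|y\|_{\varphi_j}^{\rho_j}\big)\|x-y\|_{\beta_j}. \tag{2}$$
The sum is finite, $\rho_j\ge0$, $1-\alpha<\beta_j\le\varphi_j<1$, and
$$\mu:=\max_j\big(\rho_j\,e(\varphi_j)+e(\beta_j)\big)\le1,\qquad\text{where } e(\psi)=\frac{\psi-1+\alpha}{\alpha}. \tag{3}$$

Condition (3) says that $\rho_j(\varphi_j-1+\alpha)+\beta_j\le1$ for all $j$. The space $V$ is *critical* if $\mu=1$. Hypothesis (H) of [2] implies ours, since its terms $F_{\rm Tr},G_{\rm Tr}$ satisfy (2) by the embedding $X_{\beta_j}\hookrightarrow V$.

**Solutions.** A solution on a stochastic interval $[s,\tau]$ is a progressive process satisfying the integrated equation, with
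$$u\in L^p_\kappa(s,\tau;X_1)\cap C([s,\tau];V),\qquad N(u)\in L^p_\kappa(s,\tau;Y)\quad\text{a.s.}$$
A *local solution* $(u,\sigma)$ is a solution on each $[s,\sigma_n]$, for some stopping times $\sigma_n\uparrow\sigma\le T$. It is *unique* if it agrees with every local solution $(u',\sigma')$ on $[s,\sigma\wedge\sigma')$. It is *maximal* if it is unique and every unique local solution has $\sigma'\le\sigma$ a.s.

**Maximal regularity.** We say that $L(z)$ has maximal regularity on $(t_0,T)$ if the following hold for every progressive $h\in L^p(\Omega;L^p_\kappa(t_0,T;Y))$.

- The problem $dv=(L(z)v+h)\,dZ$, $v(t_0)=0$, has a solution on $[t_0,T]$.
- On each stochastic interval $[t_0,\tau]$, its solutions in $L^p(\Omega;L^p_\kappa(t_0,\tau;X_1))$ are unique.
- The map $h\mapsto v$ is bounded into $L^p(\Omega;L^p_\kappa(t_0,T;X_1))$. If $p>2$, it is also bounded into $L^p(\Omega;H^{\theta,p}_\kappa(t_0,T;X_{1-\theta}))$ for $\alpha<\theta<1/2$. If $p=2$, it is also bounded into $L^2(\Omega;C([t_0,T];V))$.

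These properties are contained in the definition of $\mathcal{SMR}^\bullet_{p,\kappa}(t_0,T)$ in [2].

**Hypothesis (MR).** For every $z\in V$ and $a_0\in(s,T)$, there is $t_0\in[s,a_0)$ such that $L(z)$ has maximal regularity on $(t_0,T)$.

**Theorem 1.** *Assume (H) and (MR), and let $(u,\sigma)$ be a maximal solution with $\sigma>s$ a.s. Then the following event has probability zero:*

- **(A)** *$\sigma<T$, and $\lim_{t\uparrow\sigma}u(t)$ exists in $V$.*

*If $L(z)$ does not depend on $z$, each of the following events also has probability zero:*

- **(B1)** *$\sigma<T$ and $N(u)\in L^p_\kappa(s,\sigma;Y)$.*
- **(B2)** *$\sigma<T$ and $\sup_{t<\sigma}\|u(t)\|_V<\infty$, provided $\mu<1$.*
- **(B3)** *$\sigma<T$, $\sup_{t<\sigma}\|u(t)\|_V<\infty$ and $u\in L^p(s,\sigma;X_{1-\kappa/p})$.*
- **(B4)** *$\sigma<T$ and $u\in L^p(s,\sigma;X_{1-\kappa/p})$, provided that $\varphi_j=\beta_j$ for all $j$, that each $\rho_j$ satisfies $\rho_j<p/2$ or $\rho_j\le1$, and that*
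$$\|N(x)\|_Y\le C+C\sum_j(1+\|x\|_{\beta_j}^{\rho_j})\|x\|_{\beta_j}\qquad\text{for all }x\in X_1. \tag{4}$$

Theorems 4.9–4.11 of [2] all impose Assumption 4.5 there with $\ell=\kappa$, which implies (MR). The three events in Theorem 4.9 are subsets of (A). Theorem 4.10 is (B1)–(B3). Theorem 4.11 is contained in (B4), because $1+\kappa<p/2$ when $\kappa>0$.

### Standard facts

We use three facts about function spaces.

**(F1) Reiteration** [7, Theorems 3.5.3, 4.6.1, 4.7.1]. We have $[X_{\psi_0},X_{\psi_1}]_\lambda=X_{(1-\lambda)\psi_0+\lambda\psi_1}$. For $1-\alpha<\psi<\psi'\le1$,
$$\|x\|_\psi\le C\|x\|_V^{1-\lambda}\|x\|_{\psi'}^{\lambda},\qquad\lambda=e(\psi)/e(\psi'). \tag{5}$$
Also, $X_1$ is dense in $V$ and in each $X_\psi$.

**(F2) Bessel potential spaces** [9, Theorems 5.6.9, 5.6.11]. As in [2], set $H^{\theta,p}(I;E)=[L^p(I;E),W^{1,p}(I;E)]_\theta$. For $I=\mathbb R$ and $E$ UMD, this is the Bessel potential space. For a couple of UMD spaces and $\theta>0$,
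$$[L^p(\mathbb R;E_0),H^{\theta,p}(\mathbb R;E_1)]_\lambda=H^{\lambda\theta,p}(\mathbb R;[E_0,E_1]_\lambda).$$
For $p<q<\infty$ we have $H^{1/p-1/q,p}(\mathbb R;E)\hookrightarrow L^q(\mathbb R;E)$. This follows from the scalar Sobolev embedding, since the Bessel kernel is positive.

**(F3) Traces** [5, Theorem 1.2]. For a bounded interval $I$ and $1/p<\theta<1$,
$$H^{\theta,p}(I;X_{1-\theta})\cap L^p(I;X_1)\hookrightarrow C(\bar I;(X_0,X_1)_{1-1/p,p})\hookrightarrow C(\bar I;V).$$

If $p>2$, fix $\theta\in(\alpha,1/2)$. For (B4), choose it so that also $p\theta>\max_j\rho_j$. Define the unweighted space
$$\mathcal M(a,b)=L^p(a,b;X_1)\cap C([a,b];V)\cap H^{\theta,p}(a,b;X_{1-\theta}),$$
with the sum norm, omitting the last factor if $p=2$. Restriction to a subinterval does not increase this norm.

## 3. The frozen equation

Taking $y=0$ in (2) and applying (5) gives, for $\max_j\varphi_j<\psi\le1$,
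$$\|N(x)\|_Y\le C_{M,\psi}(1+\|x\|_\psi)^{\mu/e(\psi)}\qquad\text{if }\|x\|_V\le M. \tag{6}$$
Note that $e(1)=1$.

Fix $z\in V$ and put $R(x)=N(x)+(L(x)-L(z))x$. Then (1) reads
$$du=(L(z)u+R(u)+h_0)\,dZ.$$

**Lemma 2.** *For every $\varepsilon>0$ there are $\delta,C_1,C_2>0$ with $4\delta C_1\le\varepsilon$ such that, for all $x,y\in X_1$ within $V$-distance $2\delta$ of $z$,*
$$\|R(x)-R(y)\|_Y\le\varepsilon\|x-y\|_1+C_1(1+\|x\|_1+\|y\|_1)\|x-y\|_V, \tag{7}$$
$$\|R(x)\|_Y\le2\varepsilon\|x\|_1+C_2. \tag{8}$$

*Proof.* Take $\delta\le1$ and put $Q=1+\|x\|_1+\|y\|_1$. By (5) and (3), the $j$th term of (2) is at most
$$C\,\big(Q\|x-y\|_V\big)^{1-e(\beta_j)}\|x-y\|_1^{e(\beta_j)}.$$
Young's inequality therefore gives
$$\|N(x)-N(y)\|_Y\le\tfrac\varepsilon2\|x-y\|_1+C_\varepsilon Q\|x-y\|_V.$$
The rest of $R(x)-R(y)$ is $(L(x)-L(z))(x-y)+(L(x)-L(y))y$. Its norm is at most $C\delta\|x-y\|_1+CQ\|x-y\|_V$. None of these constants depends on $\delta$. So for small $\delta$ we obtain (7), with $4\delta C_1\le\varepsilon$.

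Now fix one $y\in X_1$ in the ball, which is possible by density. Since $C_1\|x-y\|_V\le\varepsilon$, (7) implies (8). ∎

The next lemma removes the weight, which plays no role away from the initial time.

**Lemma 3.** *Given $z\in V$ and $a_0\in(s,T)$, there is $K>0$ such that the following holds for every $a\in[a_0,T)$. Let $\xi:\Omega\to X_1$ be strongly $\mathscr F_a$-measurable, and let $h$ be progressive with paths in $L^p(a,T;Y)$. Then*
$$dv=(L(z)v+h)\,dZ,\qquad v(a)=\xi,$$
*has a solution $S(\xi,h)$ with paths in $\mathcal M(a,T)$. Any solution on a stochastic interval $[a,\tau]$ with paths in $L^p(a,\tau;X_1)$ equals $S(\xi,h)$ there. Moreover,*
$$\mathbb E\|S(0,h)\|_{\mathcal M(a,T)}^p\le K^p\,\mathbb E\|h\|_{L^p(a,T;Y)}^p. \tag{9}$$

*Proof.* Take $t_0<a_0$ from (MR). For uniqueness, extend the difference of two solutions by zero to $[t_0,a]$. Stop it when its $L^p(X_1)$-norm reaches $k$, apply (MR), and let $k\to\infty$.

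For existence, first let $\xi=0$ and let the right side of (9) be finite. Extend $h$ by zero and solve from $t_0$. The solution vanishes on $[t_0,a]$ by uniqueness. The weight $(t-t_0)^\kappa$ is bounded above and away from zero on $[a_0,T]$. So (MR), together with (F3) on $(a_0,T)$ if $p>2$, gives (9).

For general $h$, cut $h$ off when its running $L^p$-norm reaches $k$. By uniqueness the resulting solutions agree up to these times, and these times equal $T$ for large $k$, a.s. Finally, set $S(\xi,h)=\xi+S(0,h+L(z)\xi)$. ∎

By uniqueness, $S$ is linear, and its values on $[a,\tau]$ depend only on $\xi$ and $\mathbf 1_{[a,\tau)}h$.

The continuous version of $u$ agrees $dt\otimes\mathbb P$-a.e. with a progressive $X_1$-valued process. By Fubini's theorem, there is a countable dense set $D\subset(s,T)$ such that
$$\xi_a:=\mathbf 1_{\{\sigma>a\}}u(a)$$
is a strongly $\mathscr F_a$-measurable $X_1$-valued random variable for each $a\in D$. We restart the equation only at these times.

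## 4. An application of Fatou's lemma

Fix $z,a_0,K$ as in Lemma 3, a time $a\in D$ with $a\ge a_0$, and a stopping time $\tau$ with $a\le\tau\le\sigma\vee a$. Put
$$J=\{R(u)\notin L^p(a,\tau;Y)\}.$$
Call a path with $\tau>a$ **$\varepsilon$-bounded** if, for some finite $C(\omega)$,
$$\|R(u)\|_{L^p(a,t;Y)}\le\varepsilon\|u\|_{\mathcal M(a,t)}+C(\omega)\qquad(a<t<\tau).$$
The left side is finite and nondecreasing in $t$, so it suffices to check this for $t$ near $\tau$.

**Lemma 4.**

1. *Almost surely on $\{\tau>a\}\setminus J$, we have $u\in L^p(a,\tau;X_1)$, and $u(t)$ converges in $V$ as $t\uparrow\tau$.*
2. *If $\varepsilon<1/K$ and almost every path in $J$ is $\varepsilon$-bounded, then $\mathbb P(J)=0$.*
3. *Almost no path in $J$ is $\varepsilon$-bounded for every $\varepsilon>0$.*

*Proof.* Put $h=R(u)+h_0+L(z)\xi_a$ and $n(t)=\|h\|_{L^p(a,t\wedge\tau;Y)}$. Then $n$ is adapted, continuous with values in $[0,\infty]$, and finite before $\tau$. Also $J=\{n(\tau)=\infty\}$. For $k\ge1$, let
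$$\tau_k=\tau\wedge\inf\{t:n(t)\ge k\},\qquad v_k=S(0,\mathbf 1_{[a,\tau_k)}h).$$
Uniqueness in Lemma 3, applied on $[a,\tau_k\wedge(\sigma_m\vee a)]$ for each $m$, shows that $u=\xi_a+v_k$ on $[a,\tau_k)$. Off $J$ we have $\tau_k=\tau$ for large $k$. This proves the first assertion.

By (9), $\mathbb E\|v_k\|_{\mathcal M(a,T)}^p\le K^p\,\mathbb E(n(\tau)\wedge k)^p$. Divide by $k^p$. Fatou's lemma on the left and dominated convergence on the right give
$$\mathbb E\Lambda^p\le K^p\,\mathbb P(J),\qquad\text{where }\Lambda=\liminf_{k\to\infty}k^{-1}\|v_k\|_{\mathcal M(a,T)}. \tag{10}$$
On an $\varepsilon$-bounded path in $J$ we have $\tau_k<\tau$, and hence
$$k=n(\tau_k)\le\varepsilon\|v_k\|_{\mathcal M(a,T)}+C'(\omega).$$
So $\Lambda\ge1/\varepsilon$ on such a path.

Under the hypothesis of the second assertion, (10) gives $\varepsilon^{-p}\mathbb P(J)\le K^p\mathbb P(J)$, so $\mathbb P(J)=0$. The third assertion holds because $\Lambda<\infty$ a.s. ∎

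## 5. Proof of (A)

Suppose that the event $\Omega_0$ in (A) has positive probability, and let $\ell$ denote the limit on it. Choose $a_0>s$ with $\mathbb P(\Omega_0\cap\{\sigma>a_0\})>0$. Since $\ell$ is a.s. separably valued, its distribution on this event has a point $z\in V$ in its support. Thus
$$\Omega_\delta=\Omega_0\cap\{\sigma>a_0,\ \|\ell-z\|_V<\delta\}$$
has positive probability for every $\delta>0$.

Freeze the equation at this deterministic point $z$. Take $K$ from Lemma 3, set $\varepsilon=1/(16K)$, and take $\delta,C_1,C_2$ from Lemma 2. Choose $\eta>0$ with
$$C_1\eta^{1/p}\le\varepsilon,\qquad C_2\eta^{1/p}\le\varepsilon\delta.$$

**Step 1: choosing the starting time.** For $a\in D$ with $a\ge a_0$, let
$$\tau_a=\inf\{t\in[a,\sigma):\|u(t)-z\|_V\ge\delta\},\qquad\inf\varnothing=\sigma\vee a.$$
By (8), almost every path with $\tau_a>a$ is $2\varepsilon$-bounded on $[a,\tau_a)$. The first two assertions of Lemma 4 give $u\in L^p(a,\tau_a;X_1)$ a.s.

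On $\Omega_\delta$ we have $\tau_a=\sigma$ for all $a\in D$ slightly below $\sigma$. Therefore, a.s. on $\Omega_\delta$,
$$\sup_{a\le t<\sigma}\|u(t)-z\|_V+\|u\|_{L^p(a,\sigma;X_1)}\longrightarrow\|\ell-z\|_V<\delta\qquad\text{as }a\uparrow\sigma.$$
Since $D$ is countable, we can fix $a\in D$, $a\ge a_0$, such that
$$\Omega_*=\Big\{a<\sigma<b,\ \sup_{a\le t<\sigma}q_u(t)<\delta\Big\}$$
has positive probability. Here $b=(a+\eta)\wedge T$, and
$$q_v(t)=\|v-z\|_{C([a,t];V)}+\|v\|_{L^p(a,t;X_1)}.$$

**Step 2: a contraction.** Let $\chi$ equal $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$, and be affine in between. Define
$$\Phi(v)=\chi(q_v)R(v),\qquad |v|_t=\|v\|_{C([a,t];V)}+\|v\|_{L^p(a,t;X_1)}.$$
We claim that, pathwise, whenever $t\le b$ and $|v|_t,|w|_t<\infty$,
$$\|\Phi(v)\|_{L^p(a,t;Y)}\le5\varepsilon\delta,\qquad\|\Phi(v)-\Phi(w)\|_{L^p(a,t;Y)}\le\frac1{2K}|v-w|_t. \tag{11}$$

The set $I_v=\{q_v<2\delta\}$ is an initial subinterval of $[a,t]$, possibly empty. By (8),
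$$\|R(v)\|_{L^p(I_v;Y)}\le4\varepsilon\delta+C_2\eta^{1/p}\le5\varepsilon\delta.$$
This proves the first bound. For the second, assume by symmetry that $I_v\subseteq I_w$, and write
$$\Phi(v)-\Phi(w)=\chi(q_v)\big(R(v)-R(w)\big)+\big(\chi(q_v)-\chi(q_w)\big)R(w).$$
The first term vanishes off $I_v$. By (7), its norm is at most
$$\big(\varepsilon+C_1(\eta^{1/p}+4\delta)\big)|v-w|_t\le3\varepsilon|v-w|_t.$$
The second term vanishes off $I_w$, and its norm is at most $\delta^{-1}|v-w|_t\cdot5\varepsilon\delta$. Since $8\varepsilon=1/(2K)$, the claim follows.

By (9) and (11), the map $\zeta\mapsto\Phi(S(\xi_a,h_0+\zeta))$ is a contraction on the progressive processes in $L^p(\Omega\times(a,b);Y)$, which we extend by zero after $b$. Its fixed point gives a process $v$ with
$$v=S(\xi_a,h_0+\Phi(v))\quad\text{on }[a,b].$$
Put $\nu=b\wedge\inf\{t\in[a,b]:q_v(t)\ge\delta\}$. Before $\nu$ we have $\Phi(v)=R(v)$. So $v$ solves the original equation on $[a,\nu]$, starting from $\xi_a$.

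**Step 3: every local solution follows $v$.** Let $(u',\sigma')$ be any local solution of (1), with localizing times $\sigma'_m$. We claim that
$$u'=v\ \text{ on }[a,\sigma'\wedge\nu),\quad\text{a.s. on }\{\sigma>a\}. \tag{12}$$

Since $u$ is unique, $u'(a)=\xi_a$ on $\Gamma_m=\{\sigma>a,\ \sigma'_m>a\}\in\mathscr F_a$. On $\Gamma_m$, put
$$\tau=b\wedge\sigma'_m\wedge\inf\{t\in[a,\sigma'_m]:q_{u'}(t)\ge\delta\},$$
and put $\tau=a$ elsewhere. Let $\zeta=\mathbf 1_{[a,\tau)}(\Phi(u')-\Phi(v))$.

Before $\tau$ we have $\Phi(u')=R(u')$. So on $\Gamma_m$, Lemma 3 gives $u'-v=S(0,\zeta)$ on $[a,\tau]$. By (11) and (9),
$$\|\zeta\|_{L^p(\Omega\times(a,b);Y)}\le\tfrac12\|\zeta\|_{L^p(\Omega\times(a,b);Y)}<\infty.$$
Thus $\zeta=0$, and on $\Gamma_m$ we have $u'=v$ on $[a,\tau]$. In particular $q_{u'}=q_v$ there, so $\tau\ge\sigma'_m\wedge\nu$. Letting $m\to\infty$ proves (12).

**Step 4: contradiction.** Define a pair $(\tilde u,\tilde\sigma)$ as follows. On $\{\sigma\le a\}$, keep $(u,\sigma)$. On $\{\sigma>a\}$, follow $u$ until $a$, and then follow $v$ until $\tilde\sigma=\nu$. This is a local solution, with localizing times
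$$\tilde\sigma_n=\sigma_n\mathbf 1_{\{\sigma_n\le a\}}+\nu\mathbf 1_{\{\sigma_n>a\}}.$$
It is unique, by the uniqueness of $u$ and (12). Maximality therefore gives $\nu\le\sigma$ a.s. on $\{\sigma>a\}$.

Now work on $\Omega_*$. We have $v(a)=u(a)$, and (12) with $u'=u$ gives $v=u$ on $[a,\nu)$. By continuity, $q_v(\nu)<\delta$. This forces $\nu=b>\sigma$, a contradiction. ∎

## 6. Proof of (B1)–(B4)

For $r>0$, put
$$\psi(r)=1-\frac{\alpha r}{1+r},\qquad\text{so that}\qquad e(\psi(r))=\frac1{1+r}.$$
Call $r$ *admissible* if $r\le1$, or if $p>2$ and $r<p\theta$. When $p>2$, the second condition includes the first.

**Lemma 5.** *Let $r$ be admissible and $c>0$. For bounded intervals $I$ of length at least $c$,*
$$\|v\|^{1+r}_{L^{p(1+r)}(I;X_{\psi(r)})}\le C_{r,c}\,\|v\|^r_{L^p(I;X_{1-\kappa/p})}\|v\|_{\mathcal M(I)}.$$

*Proof.* If $p=2$, then (5) bounds the left side by $C\|v\|_{C(\bar I;V)}^r\|v\|_{L^2(I;X_1)}$. This suffices because $\kappa=0$ and $r\le1$.

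Let $p>2$. Reflection at the endpoints, followed by a cutoff, extends functions from $I$ to $\mathbb R$. This operator is bounded on vector-valued $L^p$ and $W^{1,p}$, hence on $H^{\theta,p}$, with norm depending only on $c$. So we may work on $\mathbb R$.

By (F1) and (F2),
$$L^p(X_1)\cap H^{\theta,p}(X_{1-\theta})\hookrightarrow H^{r/p,p}(X_{1-r/p}),$$
and
$$\big[L^p(X_{1-\kappa/p}),\,H^{r/p,p}(X_{1-r/p})\big]_{\frac1{1+r}}=H^{\frac r{p(1+r)},p}(X_{\psi(r)})\hookrightarrow L^{p(1+r)}(X_{\psi(r)}).$$
The interpolation inequality for this couple, raised to the power $1+r$, proves the lemma. ∎

Now suppose that $L(z)$ does not depend on $z$, so that $R=N$. For each $a\in D$, apply Lemma 4 with $a_0=a$ and $\tau=\sigma\vee a$. By its first assertion and (A), almost every path with $a<\sigma<T$ lies in $J$. By its third assertion, almost no such path is $\varepsilon$-bounded for every $\varepsilon$.

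Since $D$ is countable, the rest of the proof is deterministic. Fix a path in one of the events (B1)–(B4), and fix $a\in D$ with $a<\sigma$. It suffices to show that the path is $\varepsilon$-bounded on $[a,\sigma)$ for every $\varepsilon>0$.

**(B1)** This is immediate, since $N(u)\in L^p(a,\sigma;Y)$.

**(B2)** Since $\mu<1$, inequality (6) with $\psi=1$ gives $\|N(u)\|_Y\le\varepsilon\|u\|_1+C_\varepsilon$ along the path.

**(B3) and (B4)** In both cases there are finitely many admissible $r_i$ such that, along the path,
$$\|N(u)\|_Y\le C\Big(1+\sum_i\|u\|_{\psi(r_i)}^{1+r_i}\Big). \tag{13}$$
For (B3), choose $r\in(0,1)$ with $\psi(r)>\max_j\varphi_j$, and apply (6) with $\psi=\psi(r)$. For (B4), use (4). If $\rho_j>0$, condition (3) says that $\beta_j\le\psi(\rho_j)$, so we take $r_j=\rho_j$. If $\rho_j=0$, we take any $r_j\in(0,1)$ with $\beta_j\le\psi(r_j)$.

Given $\lambda>0$, choose by density $y\in C^1([a,T];X_1)$ with
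$$\|u-y\|_{L^p(a,\sigma;X_{1-\kappa/p})}\le\lambda.$$
For $(a+\sigma)/2\le t<\sigma$, combine (13) with Lemma 5 applied to $u-y$:
$$\begin{aligned}\|N(u)\|_{L^p(a,t;Y)}&\le C_y+C\sum_i\|u-y\|^{1+r_i}_{L^{p(1+r_i)}(a,t;X_{\psi(r_i)})}\\&\le C_y'+C'\sum_i\lambda^{r_i}\|u\|_{\mathcal M(a,t)}.\end{aligned}$$
No constant depends on $t$, and $C'$ does not depend on $\lambda$ or $y$. Taking $\lambda$ small shows that the path is $\varepsilon$-bounded. This completes the proof of Theorem 1. ∎

## 7. Two remarks

**The threshold $p/2$ cannot be raised.** Take $X_0=X_1=U=\mathbb R^3$ and $s=0$. Let $A,B,F,f,g$ and $u_0$ vanish, and put
$$G(x)=(1+|x|^2)^{(1+\rho)/2}\,\mathrm{Id}.$$
All the interpolation spaces equal $\mathbb R^3$. So (H) and (4) hold with $\varphi=\beta=\psi(\rho)$, and (MR) is the usual time regularity of Itô integrals (see [2, Theorem 3.8]).

The solution on $[0,\infty)$ is a time change of a three-dimensional Brownian motion $\mathsf b$. If $\sigma_\infty$ denotes its lifetime, the Green function of $\mathsf b$ gives
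$$\mathbb E\int_0^{\sigma_\infty}(1+|u|^2)^{p/2}dt=\mathbb E\int_0^\infty(1+|\mathsf b_t|^2)^{p/2-1-\rho}dt=\int_{\mathbb R^3}\frac{(1+|x|^2)^{p/2-1-\rho}}{2\pi|x|}\,dx.$$
This is finite when $\rho>p/2$. In that case $\sigma_\infty<\infty$ and $u\in L^p(0,\sigma_\infty)$ a.s., so the conclusion of (B4) fails for large $T$. The endpoint $\rho=p/2$ with $p>2$ is not decided here.

**Predictability is a corollary.** On $\{\sigma_n=\sigma<T\}$ the solution has a limit in $V$, so this event is null by (A). This recovers [2, Proposition 4.12], which was an ingredient of the original proof.
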